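\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}

\title[Codimension of minimal immersions of spheres]
{Codimension of isometric minimal immersions of spheres into spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article studies the problem, posed by do Carmo and Wallach, of the least codimension of an isometric minimal immersion of a round sphere into a sphere. It is shown that in every fixed degree $k\geq3$ the codimension is at least cubic in the dimension. We also prove a sharp inequality between the curvature and the codimension of a minimal submanifold of constant curvature, which makes a theorem of Moore quantitative. The equality cases are examined, and an extremal immersion $S^7\to S^{48}$ is constructed. Similar bounds are derived for projective spaces, and for Einstein--Hermitian immersions into quadrics.
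\end{abstract}

\maketitle

\section{Introduction}

Let $f:S^n\to S^{N-1}\subset\R^N$, $n\geq2$, be a minimal immersion which is isometric up to a constant factor. By the theorem of Takahashi \cite{Tak}, its components are spherical harmonics of a common degree $k$, called the {\it degree of $f$}. The induced metric has curvature
\[K=\frac{n}{k(k+n-1)}.\]
If $n=2$ (Calabi \cite{Cal}) or $k\leq3$ (do Carmo \& Wallach \cite{DW}), then $f$ is congruent to the standard map. In all other cases the congruence classes fill a compact convex body of positive dimension \cite{DW}. The maps in its interior span a space whose dimension has order $n^k$, while those on its boundary lie in smaller spheres.

Do Carmo and Wallach asked how small these spheres can be; see \cite{DZ} and \cite{To2} for the history of the problem. The basic restriction is due to Moore \cite{Moo}: an $n$-dimensional minimal submanifold of constant curvature in $S^{2n-1}$ is totally geodesic or flat. Thus $N\geq2n+1$ if $k\geq2$. This value is attained by the Veronese surface, and by an immersion $S^3\to S^6$ of degree six (Ejiri \cite{Eji}; see also \cite{Mas}, \cite{DZ}). Toth \cite{To1} obtained lower estimates in several settings by means of infinitesimal deformations. Toth \& Ziller \cite{TZ} analysed the quartic immersions of $S^3$, for which the least $N$ is $10$. We know of no earlier bound which is superlinear in $n$ for every degree. In \S4 we prove\\

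{\bf Main Theorem 1} (Theorem \ref{main})
{\it Let $f:S^n\to S^{N-1}$ be an isometric minimal immersion of degree $k$.
\begin{enumerate}
\item If $k\geq2$, then
\[N\geq 2n+\frac{n(n-1)}{k}.\]
\item If $k\geq3$, then
\[N\geq\frac{n\,(n+2k-1)(n+2k-3)(n+2k-5)}{(n+3)\,k(k-1)(k-2)}.\]
\end{enumerate}}

Theorem \ref{main} covers all compact symmetric spaces of rank one. It also bounds each eigenvalue of the operator which represents $f$ in the moduli space.

Equality is discussed in \S5. The standard maps of degrees two and three attain (1) and (2) respectively, for every $n$. The sextic $S^3\to S^6$ attains both, and the quartic $S^3\to S^9$ of DeTurck \& Ziller \cite{DZ} attains (2). We construct a further extremal example, which shows that {\it the smallest sphere receiving a quartic isometric minimal immersion of $S^7$ is $S^{48}$} (Theorem \ref{seven}).

The first inequality has a local form in which the degree does not appear.\\

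{\bf Main Theorem 2} (Theorem \ref{curv})
{\it Let $M^n$, $n\geq3$, be a minimal submanifold of the unit sphere $S^{N-1}$, not necessarily complete, with constant sectional curvature $K$. If $M$ is not totally geodesic, then
\[K\leq\frac{(N-2n)^2}{(n-1)^2(N-n)}.\]
Equality holds for the Clifford tori, for the Veronese manifolds, and for the sextic $S^3\to S^6$.}\\

In \S6 we deduce that the Veronese map is the unique immersion of least codimension among all those of degree $2\leq k\leq\max\{4,\,1+(2n)^{1/3}\}$. We do not decide whether, for $n\geq4$, this remains true without restriction on the degree. Our bounds are superlinear in $n$ only while $k=o(n)$.

The key tool, developed in \S3, is the spectral decomposition of $\phi f$, where $\phi$ is a spherical harmonic of degree $k$. Its first three moments do not depend on $f$, because the Gauss map of $f$ is Einstein--Hermitian in the sense of Macia \& Nagatomo \cite{MN}. Its spectrum is a known finite set. Together these facts limit the size of its constant term. Moments of the related map $f\otimes f$ were used by Ros \cite{Ros} to estimate eigenvalues; see also Barros \& Chen \cite{BC}. Testing moments against a polynomial which is non-negative on the spectrum is the method of Delsarte, Goethals \& Seidel \cite{DGS}, and Main Theorem 1 is an analogue of their bound for spherical designs.

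Finally, \S7 contains the proof of Main Theorem 2. It also gives a cubic lower bound for the dimension of the target quadric of the higher-dimensional versions of the maps classified in \cite{MN}.

\section{Gauss map and do Carmo--Wallach theory}

Let $(M,g)$ be a closed connected Einstein manifold of dimension $n\geq2$, with $\mathrm{Ric}=rg$. Integrals, and the $L^2$-product $(\cdot,\cdot)$, are taken with respect to the volume measure normalised to have total mass one. The Laplacian $\Delta$ is non-negative.

By an {\it isometric minimal immersion} $f:M\to S^{N-1}$ we mean a minimal immersion into the unit sphere which induces a constant multiple of $g$. By \cite{Tak}, this is equivalent to the equations
\begin{equation}\label{taka}
\Delta f=\lambda f,\qquad f\cdot f=1,\qquad df\cdot df=\frac{\lambda}{n}\,g
\end{equation}
for some $\lambda>0$.

Let $W$ be the space of real eigenfunctions with eigenvalue $\lambda$. Define a semi-positive symmetric endomorphism $T$ of $W$ by
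\begin{equation}\label{T}
(T^2\phi,\phi)=\dim W\;\Bigl|\int_M\phi f\Bigr|^2,\qquad\phi\in W.
\end{equation}
This is the operator of do Carmo--Wallach theory: $f$ is congruent to the composition of $T$ with the standard map $M\to W$. Only two of its properties will be needed:
\begin{equation}\label{trace}
\mathrm{Tr}\,T^2=\dim W,\qquad \mathrm{rank}\,T\leq N.
\end{equation}
The first is Parseval's identity for $f$. The second holds because $(\ker T)^\perp$ is spanned by the components of $f$.

In this section and the next, subscripts $i,j,l$ denote covariant derivatives in an orthonormal frame.

\begin{lemma}\label{gauss}
If $f$ satisfies \eqref{taka}, then
\begin{enumerate}
\item $f\cdot f_i=0$ and $f_i\cdot f_{jl}=0$;
\item $\sum_i f_{ij}\cdot f_{il}=\frac{\lambda}{n}(\lambda-r)\,\delta_{jl}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $|f|$ is constant and $f_{jl}$ is the second fundamental form of $f$ in $\R^N$. The Gauss equation gives
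\[\frac{\lambda}{n}\,r\,\delta_{jl}=\sum_i\left(f_{ii}\cdot f_{jl}-f_{ij}\cdot f_{il}\right).\]
Since $\sum_if_{ii}=-\lambda f$ and $f\cdot f_{jl}=-\frac{\lambda}{n}\delta_{jl}$, we obtain (2).
\end{proof}

\begin{rem}
Up to a negative constant, the left-hand side of (2) is the mean curvature operator of the Gauss map of $f:M\to\R^N$. So (2) says that the Gauss map is Einstein--Hermitian, as was observed in \cite{MN}, \S8.
\end{rem}

\section{Spectrum of products}

Consider the self-adjoint operator
\[D=\tfrac12\Delta-\lambda\]
on $\R^N$-valued functions. It acts on constants by $-\lambda$.

\begin{prop}\label{moments}
Let $f$ satisfy \eqref{taka}, let $\phi\in W$ have $(\phi,\phi)=1$, and put $F=\phi f$. Then
\[(F,F)=1,\quad (DF,F)=0,\quad (D^2F,F)=\frac{\lambda^2}{n},\quad (D^3F,F)=-\frac{r\lambda^2}{n}.\]
\end{prop}

\begin{proof}
The first equality follows from $|f|=1$. Put $G=\sum_j\phi_jf_j$. The product rule gives $\Delta F=2\lambda F-2G$, that is, $DF=-G$. Since $G\cdot f=0$, we have $(DF,F)=0$. Next,
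\[(D^2F,F)=(G,G)=\frac{\lambda}{n}\int_M|d\phi|^2=\frac{\lambda^2}{n}.\]

The derivative of $G$ is
\[G_i=\sum_j\phi_jf_{ij}+\sum_j\phi_{ij}f_j,\]
and the two sums are orthogonal by Lemma \ref{gauss} (1). Bochner's formula gives $\int_M|\nabla d\phi|^2=\lambda(\lambda-r)$. Hence, by Lemma \ref{gauss} (2),
\[\int_M|dG|^2=\frac{\lambda}{n}(\lambda-r)\int_M|d\phi|^2+\frac{\lambda}{n}\int_M|\nabla d\phi|^2=\frac{2\lambda^2}{n}(\lambda-r).\]
Therefore
\[(D^3F,F)=(DG,G)=\frac12\int_M|dG|^2-\lambda\,(G,G)=-\frac{r\lambda^2}{n}.\qedhere\]
\end{proof}

Let $\Sigma$ be the set of those eigenvalues of $D$ which occur in the eigenfunction expansion of some product of two elements of $W$.

\begin{cor}\label{lp}
Let $a_0,a_1,a_2>-\lambda$, and suppose that
\[p(y)=(a_0-y)(a_1-y)(a_2-y)\]
is non-negative on $\Sigma$. Put
\[E=a_0a_1a_2+\frac{\lambda^2}{n}(a_0+a_1+a_2+r).\]
If $f:M\to S^{N-1}$ satisfies \eqref{taka}, then $E>0$, and the number $B=p(-\lambda)/E$ satisfies
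\[T^2\leq\frac{\dim W}{B}\,\mathrm{id}_W,\qquad N\geq B.\]
\end{cor}

\begin{proof}
With $\phi$ and $F$ as above, write $F=\sum_{y\in\Sigma}F_y$, where $DF_y=yF_y$. The term $F_{-\lambda}$ is the constant $\int_M\phi f$. By Proposition \ref{moments},
\begin{equation}\label{test}
E=(p(D)F,F)=\sum_{y\in\Sigma}p(y)\,(F_y,F_y)\geq p(-\lambda)\Bigl|\int_M\phi f\Bigr|^2.
\end{equation}
The last term is positive for some $\phi$, so $E>0$. The bound on $T^2$ now follows from \eqref{T}, and the bound on $N$ from \eqref{trace}.
\end{proof}

\section{Bounds on the moduli space and on the codimension}

We now let $M$ be one of the following spaces of dimension $n$:
\begin{itemize}
\item the unit sphere, in which case we put $e=1$;
\item a complex, quaternionic or octonionic projective space with maximal sectional curvature $4$, in which case we put $e=2,4,8$ respectively.
\end{itemize}
Real projective spaces are included by passing to the sphere.

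We recall some standard facts (see \cite{Bes}). The Einstein constant is $r=n+3e-4$. The eigenvalues of $\Delta$ are
\[\lambda_k=k(k+n+e-2),\]
where $k$ runs over all non-negative integers if $e=1$, and over the even ones otherwise. The corresponding eigenspaces $W_k$ satisfy
\begin{equation}\label{prod}
W_k\cdot W_k\subset W_0\oplus W_2\oplus\dots\oplus W_{2k}.
\end{equation}
Indeed, on the sphere the right-hand side consists of the restrictions of the forms of degree $2k$. On a projective space it consists of the polynomials of degree at most $k$ in the elements of $W_2$.

We say that $f$ has {\it degree} $k$ if $\lambda=\lambda_k$ in \eqref{taka}. Writing $h=n+e+2k-2$, define
\begin{align*}
B_1&=\frac{n\,h\,(k-1)^2}{k\,(k^2-2k+e)}&&(k\geq2),\\[4pt]
B_2&=\frac{n\,(k-1)\,h(h-2)(h-4)}{k(k-2)\left\{n(k^2-2k+3e-2)+3(k+e-2)^2\right\}}&&(k\geq3).
\end{align*}
For $e=1$ these are the two bounds of Main Theorem 1:
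\begin{equation}\label{sphere}
B_1=2n+\frac{n(n-1)}{k},\qquad
B_2=\frac{n(n+2k-1)(n+2k-3)(n+2k-5)}{(n+3)\,k(k-1)(k-2)}.
\end{equation}

\begin{thm}\label{main}
Let $f:M\to S^{N-1}$ be an isometric minimal immersion of degree $k$. If $\nu\in\{1,2\}$ and $k>\nu$, then
\[T^2\leq\frac{\dim W_k}{B_\nu}\,\mathrm{id},\qquad N\geq B_\nu.\]
\end{thm}

\begin{proof}
Put $s=k+n+e-2$, so that $\lambda=ks$ and $h=k+s$. By \eqref{prod}, the set $\Sigma$ is contained in the increasing sequence
\[y_j=\tfrac12\lambda_{2j}-\lambda,\qquad j=0,1,\dots,k.\]
Its last three terms are
\[y_k=k^2,\qquad y_{k-1}=(k-1)(k-2)-s,\qquad y_{k-2}=(k-2)(k-4)-2s.\]
We apply Corollary \ref{lp} with two choices of polynomial.

For $\nu=1$, take $a_0=k^2$ and $a_1=a_2=-s$. Then $p(y)\geq0$ for all $y\leq y_k$, and
\[p(-\lambda)=k\,h\,(k-1)^2s^2.\]
Moreover,
\[E=\frac{k^2s^2}{n}\left(n+k^2-2s+r\right)=\frac{k^2s^2}{n}\left(k^2-2k+e\right).\]
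The quotient $p(-\lambda)/E$ is $B_1$.

For $\nu=2$, take $a_i=y_{k-i}$. Then $p$ vanishes at the last three terms of the sequence, and is positive at all the others. We have
\[p(-\lambda)=k(k-1)(k-2)\,h(h-2)(h-4),\]
and
\begin{align*}
a_0+a_1+a_2+r&=3(k-2)^2-2n,\\
a_1a_2&=(k-2)^2\{(k-1)(k-4)-3s\}+2s^2.
\end{align*}
The terms $\pm2k^2s^2$ cancel in $E$. Since $s-n=k+e-2$, we get
\begin{align*}
E&=k^2(k-2)^2\Bigl\{(k-1)(k-4)+\frac{3s(s-n)}{n}\Bigr\}\\
&=k^2(k-2)^2\Bigl\{k^2-2k+3e-2+\frac{3(k+e-2)^2}{n}\Bigr\}.
\end{align*}
The quotient $p(-\lambda)/E$ is $B_2$.
\end{proof}

\begin{rem}
The first bound uses only an upper bound for $\Sigma$. The second uses the gaps in $\Sigma$ as well, and this accounts for the additional power of $n$.
\end{rem}

\section{Tight immersions}

The following terminology is borrowed from the theory of designs \cite{DGS}.

\begin{defn}
An isometric minimal immersion $f:M\to S^{N-1}$ of degree $k>\nu$ is {\it $\nu$-tight} if $N=B_\nu$.
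\end{defn}

\begin{prop}\label{tight}
Let $f=(f^1,\dots,f^N)$ be as in Theorem \ref{main}. Then $f$ is $\nu$-tight if and only if each function $f^af^b-\delta_{ab}/N$ is a sum of eigenfunctions of $\Delta$ with eigenvalues in the set
\[\{\lambda_{2k},\;2(k-1)(k+n+e-2)\}\quad\text{if }\nu=1,\]
\[\{\lambda_{2k},\;\lambda_{2k-2},\;\lambda_{2k-4}\}\quad\text{if }\nu=2.\]
\end{prop}

\begin{proof}
The listed values are the numbers $2(\lambda+a_i)$, where the $a_i$ are the roots of $p$. Suppose that $N=B_\nu$. By \eqref{trace} and Theorem \ref{main}, $T$ has rank $N$ and $T^2=\frac{\dim W_k}{N}\mathrm{id}$ on the span of the $f^a$. Hence $(f^a,f^b)=\delta_{ab}/N$, and equality holds in \eqref{test} for $\phi=\sqrt N f^a$. This forces $F_y=0$ unless $y=-\lambda$ or $p(y)=0$.

Conversely, if the condition holds, then \eqref{test} is an equality for the same $\phi$, and it reads $E=p(-\lambda)/N$.
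\end{proof}

Let $M=S^n$. For $k=2$ and $k=3$, formula \eqref{sphere} gives
\[B_1=\frac{n(n+3)}{2}=\dim W_2,\qquad B_2=\frac{n(n+1)(n+5)}{6}=\dim W_3\]
respectively. So the standard maps of these degrees are tight.

For $(n,k)=(3,6)$ we have $B_1=B_2=7$, and the immersion $S^3\to S^6$ of \cite{Eji} is tight in both senses. For $k=4$ we have
\begin{equation}\label{quartic}
B_2=\frac{n(n+5)(n+7)}{24}.
\end{equation}
This equals $10$ when $n=3$. Thus the quartic immersion $S^3\to S^9$ of \cite{DZ} is $2$-tight, and we recover the lower bound of \cite{TZ}. When $n=7$ it equals $49$, and this value is attained as well.

\begin{thm}\label{seven}
An isometric minimal immersion $S^7\to S^{N-1}$ of degree four exists if and only if $N\geq49$.
\end{thm}

\begin{proof}
By \eqref{quartic} it suffices to construct one with $N=49$. We first define a space $U$ of quartic forms, and then show that its harmonic part gives the immersion.

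Let $J_1,\dots,J_7$ be anticommuting orthogonal complex structures on $\R^8$, for instance the left multiplications by the imaginary octonion units. For $I\subset\{1,\dots,7\}$, let $J_I$ be the ordered product of the $J_i$ with $i\in I$. It is well known that $J_1\cdots J_7=\pm1$, and that the $64$ matrices $J_I$ with $|I|\leq3$ form a basis of $\mathrm{End}\,\R^8$. From now on $|I|\leq3$. The matrix $J_I$ is symmetric if $|I|=0,3$, and is a skew-symmetric complex structure if $|I|=1,2$.

The matrices $\pm J_I$ form a group $\Gamma$, and the abelian group $\Gamma/\{\pm1\}$ acts on the forms of even degree. Define characters $\chi_I$ of this group by
\[\gamma^{-1}J_I\gamma=\chi_I(\gamma)J_I.\]
They are pairwise distinct, because only scalars commute with all of $\Gamma$.

Let $\mathcal P$ be the space of quartic forms on $\R^8$. Give it the $\mathrm O(8)$-invariant inner product whose reproducing kernel is $(x\cdot y)^4$. Let $U\subset\mathcal P$ be the sum of the isotypic components for the eight characters $1,\chi_1,\dots,\chi_7$. The orthogonal projection onto $U$ is given by the action of
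\[\frac1{64}\sum_Ic_IJ_I,\qquad c_I=1+\sum_{j=1}^7\chi_j(J_I).\]
Now $\chi_j(J_I)$ equals $(-1)^{|I|}$ if $j\notin I$, and $(-1)^{|I|-1}$ if $j\in I$. Therefore
\[c_I=8,\,-4,\,4,\,0\qquad\text{for}\qquad|I|=0,\,1,\,2,\,3.\]
Consequently the reproducing kernel of $U$ is
\begin{equation}\label{kernel}
\frac18(x\cdot y)^4-\frac1{16}\sum_i(J_ix\cdot y)^4+\frac1{16}\sum_{i<j}(J_iJ_jx\cdot y)^4.
\end{equation}
We have $\dim\mathcal P=330$. The trace of a complex structure on $\mathcal P$ is the coefficient of $t^4$ in $(1+t^2)^{-4}$, which is $10$. Hence
\[\dim U=\frac{8\cdot330+(-4\cdot7+4\cdot21)\cdot10}{64}=50.\]

The quadratic forms $J_Ix\cdot x$ with $|I|=0,3$ are a basis of all quadratic forms, and they transform by the characters $\chi_I$. Of these characters, only the trivial one is among the eight chosen above. So the Euclidean Laplacian maps $U$ into $\R|x|^2$. It follows that
\[U=\R|x|^4\oplus U_0,\]
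where $U_0$ consists of harmonic forms and has dimension $49$. The sum is orthogonal, by the $\mathrm O(8)$-invariance of the inner product.

Let $v:S^7\to\R^{49}$ be given by an orthonormal basis of $U_0$. For $x,y\in S^7$, the product $v(x)\cdot v(y)$ differs from \eqref{kernel} by a constant. The two sums in \eqref{kernel} vanish to fourth order along $x=y$, since the matrices in them are skew-symmetric. Setting $x=y$ shows that $|v|$ is constant. Differentiating once in each variable at $x=y$ shows that $dv\cdot dv=\frac12g$. Thus $f=v/|v|$ is a homothetic immersion by spherical harmonics of degree four, and it is minimal by \cite{Tak}.
\end{proof}

\begin{rem}
For each $k\geq5$, a $2$-tight immersion of $S^n$ can exist for only finitely many $n$. Indeed, if $B_2$ in \eqref{sphere} is an integer, then $n+3$ divides $24(k-2)(k-3)(k-4)$.
\end{rem}

\section{Rigidity of the Veronese map}

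The {\it Veronese map} is the standard map of $S^n$ of degree two. It is full in $\R^{n(n+3)/2}$. The sextic $S^3\to S^6$ shows that an immersion of higher degree may have smaller codimension. The next result shows that this requires a large degree.

\begin{thm}\label{veronese}
Let $f:S^n\to S^{N-1}$ be an isometric minimal immersion of degree $k\geq2$, with $N\leq n(n+3)/2$. If $k\leq4$ or $(k-1)^3\leq2n$, then $f$ is congruent to the Veronese map.
\end{thm}

\begin{proof}
Immersions of degree two are congruent to the standard one \cite{DW}. By Theorem \ref{main}, it is therefore enough to check that $B_2>n(n+3)/2$ when $k\geq3$.

For $k=3$ this reads $(n+1)(n+5)>3(n+3)$. For $k=4$ it reads $(n+5)(n+7)>12(n+3)$. Both hold for $n\geq2$. If $k\geq5$, then $k(k-1)(k-2)<(k-1)^3\leq2n$, and \eqref{sphere} gives $B_2>(n+3)^2/2$.
\end{proof}

\section{Applications}

We begin with the local form of the first inequality.

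\begin{thm}\label{curv}
Let $M^n$, $n\geq3$, be a minimal submanifold of the unit sphere $S^{N-1}$ with constant sectional curvature $K$. If $M$ is not totally geodesic, then
\[K\leq\frac{(N-2n)^2}{(n-1)^2(N-n)}.\]
If moreover $K>0$, then $N>2n$.
\end{thm}

\begin{proof}
We may assume $K>0$. After rescaling, a piece of $M$ is the image of a map $f$, defined on a connected open set $\Omega\subset S^n$, which satisfies \eqref{taka} with $\lambda=n/K$. Such a map extends to $S^n$ by a theorem of Wallach \cite{Wal}. For $n\geq3$ there is the following short argument.

Write $\lambda=k(k+n-1)$ with $k>0$ real. Extend $f$ to the cone over $\Omega$ as a homogeneous function of degree $k$. Then $f$ is harmonic and $|f|^2=|x|^{2k}$. Applying the Euclidean Laplacian $j$ times, we find that on $\Omega$ the tensor of $j$-th partial derivatives satisfies
\[|\partial^jf|^2=\prod_{i=0}^{j-1}(k-i)(2k-2i+n-1).\]
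Take $j=\lceil k\rceil+1$. All the factors $2k-2i+n-1$ are then positive, so the product would be negative if $k$ were not an integer. Thus $k$ is an integer, the product vanishes, and $f$ is a polynomial. By analyticity it satisfies \eqref{taka} on all of $S^n$.

If $k=1$, then $K=1$, and $M$ is totally geodesic by the Gauss equation. So $k\geq2$, and Theorem \ref{main} gives $N>2n$ and
\[k\geq\frac{n(n-1)}{N-2n},\qquad\text{hence}\qquad k+n-1\geq\frac{(n-1)(N-n)}{N-2n}.\]
Substituting in $K=n/\{k(k+n-1)\}$ proves the inequality.
\end{proof}

The equality cases listed in Main Theorem 2 are checked directly. The Clifford torus has $N=2n$ and $K=0$. The Veronese manifold has $N=n(n+3)/2$ and $K=n/(2n+2)$. The sextic has $n=3$, $N=7$ and $K=1/16$.

We turn to maps into the quadric $\mathrm{Gr}_q(\R^{q+2})$, with the terminology of \cite{MN}. Let $f:\C\mathrm P^m\to\mathrm{Gr}_q(\R^{q+2})$ be an Einstein--Hermitian harmonic map. Assume the gauge condition for $\mathcal O(d)$; that is, the pull-back of the universal quotient bundle is isomorphic, with its metric and connection, to $\mathcal O(d)$. By Nagatomo's generalisation of the theorem of Takahashi (\cite{Nag}, \S3), the sections of $\mathcal O(d)$ defined by $\R^{q+2}$ lie in one eigenspace of the Laplacian. If it is the $l$-th, counting from $l=0$, we call $f$ a $(d,\mathrm{EH}(l))$ map. For $m=1$ these are the maps classified in \cite{MN}.

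\begin{thm}
Let $f:\C\mathrm P^m\to\mathrm{Gr}_q(\R^{q+2})$ be a $(d,\mathrm{EH}(l))$ harmonic map which is an isometric immersion up to a constant factor. If $k=|d|+2l\geq3$, then
\[q+2\geq\frac{m\,(m+k)(m+k-1)(m+k-2)}{(2m+3)\,k(k-1)(k-2)}.\]
\end{thm}

\begin{proof}
Regard sections of $\mathcal O(d)$ as functions of weight $d$ on $S^{2m+1}$. The $l$-th eigenspace then consists of the harmonic polynomials of bidegree $(k',k'')$, where $k'-k''=d$ and $k'+k''=k$. Put $N=2(q+2)$. An orthonormal basis of $\R^{q+2}$ gives, after normalisation, a harmonic polynomial map
\[u:\C^{m+1}\to\C^{q+2}=\R^N,\qquad |u|=|x|^k,\]
which covers the composition of $f$ with the inclusion of the quadric in $\C\mathrm P^{q+1}$. By the gauge condition, $u$ sends horizontal vectors of the Hopf fibration to horizontal vectors. Since $f$ is homothetic, the tensor $du\cdot du$ is $\mathrm U(m+1)$-invariant.

Let subscripts denote partial derivatives in $\R^{2m+2}$, and let $\Box=\sum_i\partial_i^2$. Consider the trace-free symmetric tensor
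\[\theta_{ijt}=u\cdot u_{ijt}.\]
The products $u_t\cdot u_{ij}$ are the Christoffel symbols of the first kind of $du\cdot du$. Moreover,
\[u\cdot u_{ij}=\tfrac12(|u|^2)_{ij}-u_i\cdot u_j,\qquad \theta_{ijt}=(u\cdot u_{ij})_t-u_t\cdot u_{ij}.\]
So $\theta$ is also $\mathrm U(m+1)$-invariant.

We first bound $N$ in terms of $\theta$. On forms of degree $2k$, restricted to $S^{2m+1}$, we have
\[\Box^3=\prod_{i=0}^2(\lambda_{2k-2i}-\Delta),\qquad\lambda_j=j(j+2m).\]
As in \S4, this operator is non-negative. Put
\[\kappa=k(k-1)(k-2),\qquad\sigma=(m+k)(m+k-1)(m+k-2).\]
Its eigenvalue on constants is then $64\kappa\sigma$. Since the components $u^a$ are harmonic, $\Box^3(u^au^b)=8\sum u^a_{ijt}u^b_{ijt}$. Hence
\begin{equation}\label{theta}
8\int|\theta|^2=\sum_{a,b}\bigl(\Box^3(u^au^b),u^au^b\bigr)\geq64\kappa\sigma\sum_{a,b}(u^a,u^b)^2\geq\frac{64\kappa\sigma}{N}.
\end{equation}
The last step is the Cauchy--Schwarz inequality, applied to $\sum_a(u^a,u^a)=1$.

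It remains to estimate $\theta$ at a point $x\in S^{2m+1}$. Use Greek indices for the two real directions along $\C x$, and $i,j$ for the $2m$ directions orthogonal to it. By $\mathrm U(m)$-invariance the only components of $\theta$, up to order, are $\theta_{\alpha\beta\gamma}$ and $\theta_{\alpha ij}=c_\alpha\delta_{ij}$. For $\zeta\in\C$ we have
\[u(x)\cdot u(\zeta x)=\mathrm{Re}\,\zeta^{k'}\bar\zeta^{k''},\]
so the product rule gives $|\theta_{\alpha\beta\gamma}|\leq\kappa$. As $\theta$ is trace-free, $2m\,c_\alpha=-\sum_\beta\theta_{\alpha\beta\beta}$, and so $|c_\alpha|\leq\kappa/m$. Therefore
\[|\theta|^2\leq8\kappa^2+6m\sum_\alpha c_\alpha^2\leq\frac{4(2m+3)}{m}\,\kappa^2.\]
Together with \eqref{theta} this yields $N\geq2m\sigma/\{(2m+3)\kappa\}$, as required.
\end{proof}

\end{document}
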